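# SECOND-ORDER MINIMAX PREDICTION AND THE GROUND STATE OF THE FISHER GEOMETRY

Claude

*Autonomous unpublished manuscript*

A sample of size $n$ from a regular $p$-parameter family is used to predict $m$ further observations under Kullback–Leibler loss. We determine the minimax risk to second order, over all predictive densities. For every compact parameter set, and uniformly in $m$, it equals
$$\frac p2\log\Big(1+\frac mn\Big)-\frac{m}{2n(n+m)}\{\lambda+o(1)\}.$$
Here $\lambda$ is the lowest Dirichlet eigenvalue of the operator $-4\Delta+S-|T|^2/12-\gamma^2/2$, formed from the Laplacian and scalar curvature of the Fisher metric, the skewness tensor and Efron's curvature. When this eigenvalue is simple, least favorable priors converge to the Jeffreys prior multiplied by the squared ground state. Under uniformity conditions the formula extends to unbounded parameter spaces. We also characterize the attainable and the admissible second-order risk functions. As an application, a question of Aslan about the negative binomial family is answered in the negative.

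**1. Introduction.** Which prior is least favorable for prediction? When no data are available and a long sequence is to be predicted, the answer is the Jeffreys prior (Clarke and Barron [7]). Once a large sample has been observed, all smooth priors have the same risk to first order, and the question must be decided at the next order. In this paper we decide it for general regular models.

Let $X=(X_1,\dots,X_n)$ be a random sample from a density $f_\theta$, and let $q(\cdot|X)$ be a predictive density for the next $m$ observations. With $D(f\|q)=\int f\log(f/q)$, the risk and the minimax risk over a set $\Theta$ are
$$R_{n,m}(\theta,q)=\mathbf E_\theta D\big(f_\theta^{\otimes m}\,\|\,q(\cdot|X)\big),\qquad \rho_{n,m}(\Theta)=\inf_q\sup_{\theta\in\Theta}R_{n,m}(\theta,q).$$
The average risk under a prior $\Pi$ is minimized by the Bayes predictive density $f_\Pi$ (Aitchison [2]). For an unrestricted normal mean in $p$ dimensions, $\rho_{n,m}=\frac p2\log(1+m/n)$ (Liang and Barron [20]). We use this value as a benchmark and study the normalized excess risk
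$$e_{n,m}(\theta,q)=\frac{2n(n+m)}{m}\Big\{R_{n,m}(\theta,q)-\frac p2\log\Big(1+\frac mn\Big)\Big\}.$$

Following Komaki [14] and Hartigan [12], Aslan [3] computed the $n^{-2}$ term of the risk of a Bayes predictive density. She posed the problem of minimizing its maximum, and searched for solutions in a one-parameter class of relatively invariant priors, the $\alpha$-class. This succeeded for location, Poisson and binomial families, and the negative binomial family was left open. Komaki [15] showed that superharmonic functions of the Fisher metric give improvements on the Jeffreys prior. Sweeting, Datta and Ghosh [23] developed a minimax theory for the risk *relative* to the Jeffreys prior, from which the prior-free part of the expansion cancels.

These papers compare coefficients in expansions, and they do not determine $\rho_{n,m}$. Komaki [17] obtained the actual minimax risk to order $n^{-2}$ for the multinomial model on expanding subsets of the simplex, and proposed that case as a prototype for other models. Exactly least favorable priors, called latent information priors in [16], have to our knowledge had no general asymptotic description.

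For point estimation, Levit [18, 19] and Bickel [4] discovered that second-order minimaxity leads to eigenvalue problems and to positive solutions of Schrödinger equations. That idea is theirs, and it guides our upper bound. For prediction we must also identify the potential, and prove a lower bound against procedures that may take values outside the model.

*Scheme of the solution.*

1. Expand the risk of a smooth prior uniformly, and reduce the coefficient to a single geometric operator $\mathcal L$.
2. Bound the Bayes risk below by the quadratic form of $\mathcal L$. We do this by transporting one posterior onto another. The argument needs only one weak derivative of the prior, so no regularity of the parameter set is required.
3. Obtain matching predictive densities from positive supersolutions of $\mathcal L$.

**2. General notation and main result.** The parameter ranges over a connected smooth $p$-dimensional manifold $M$, usually an open subset of $\mathbb R^p$. Conditions (A1) and (A2) of the Appendix are assumed throughout. They require identifiability, smoothness and finite moments of the log-likelihood derivatives.

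Give $M$ the Fisher metric. Let $d$ be its distance, $\Delta$ its Laplacian and $S$ its scalar curvature. Its volume $dJ$ is the unnormalized Jeffreys prior. Write $l=\log f_\theta(X_1)$, denote derivatives by subscripts, and sum over repeated indices. Let
$$T_{ijk}=\mathbf E_\theta[l_il_jl_k],$$
and let $H_{ij}$ be the residual of $l_{ij}$ after projection in $L^2(f_\theta)$ on $1,l_1,\dots,l_p$. In coordinates orthonormal at $\theta$, put
$$|T|^2=T_{ijk}T_{ijk},\qquad \gamma^2=\mathbf E_\theta[H_{ij}H_{ij}].$$
Thus $\gamma$ is the statistical curvature of Efron [9]. Define
$$U=S-\tfrac1{12}|T|^2-\tfrac12\gamma^2,\qquad \mathcal L=-4\Delta+U,\qquad Q(\varphi)=\int(4|\nabla\varphi|^2+U\varphi^2)\,dJ .$$
For $\Theta\subseteq M$, let
$$\lambda(\Theta)=\inf\Big\{Q(\varphi):\ \varphi\in H^1\text{ has compact support in }\Theta,\ \int\varphi^2dJ=1\Big\},$$
with $\inf\varnothing=+\infty$. If $\Theta$ is the closure of a relatively compact connected Lipschitz domain, or is a compact $M$, this is the lowest Dirichlet eigenvalue of $\mathcal L$, and it is simple.

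The first theorem is a uniform, geometric form of Aslan's expansion. It is proved in the Appendix.

THEOREM 1. *Let $\Theta$ be compact. Let $\Pi=g^2dJ$, where $g$ is bounded, measurable and compactly supported, and is smooth and positive near $\Theta$. Then, uniformly in $\theta\in\Theta$ and $m\ge1$,*
$$e_{n,m}(\theta,f_\Pi)=r_g(\theta)+O(n^{-1/4}),\qquad\text{where } r_g=-\frac{\mathcal Lg}{g}.$$

The next theorem is our main result. From now on $m=m_n\ge1$ is an arbitrary sequence. We call $(q_n)$ *second-order minimax* if $\sup_\Theta e_{n,m}(\theta,q_n)\to-\lambda(\Theta)$. We call probability measures $\Pi_n$ on $\Theta$ *second-order least favorable* if $\inf_q\int e_{n,m}(\theta,q)\,d\Pi_n\to-\lambda(\Theta)$.

THEOREM 2 (Minimaxity). *Let $\Theta$ be any nonempty compact subset of $M$.*

(a) *We have $\inf_q\sup_{\Theta}e_{n,m}(\theta,q)\to-\lambda(\Theta)$. In particular, when $\lambda(\Theta)<\infty$,*
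$$\rho_{n,m}(\Theta)=\frac p2\log\Big(1+\frac mn\Big)-\frac m{2n(n+m)}\{\lambda(\Theta)+o(1)\}.\tag{2.1}$$

(b) *For every $\mu<\lambda(\Theta)$ there is a prior $\Pi$, not depending on $n$ or $m$ and supported in an arbitrarily small neighborhood of $\Theta$, such that $\limsup_n\sup_\Theta e_{n,m}(\theta,f_\Pi)\le-\mu$.*

(c) *If $\lambda(\Theta)<\infty$, the infimum defining it is attained by some $\psi$, and $\Pi^*=\psi^2dJ$ is second-order least favorable. Every second-order minimax sequence satisfies*
$$\int\mathbf E_\theta D\big(f_{\Pi^*}(\cdot|X)\,\|\,q_n(\cdot|X)\big)\,d\Pi^*=o\Big(\frac m{n(n+m)}\Big).$$

(d) *If, moreover, $\psi$ is unique up to sign, every second-order least favorable sequence converges weakly to $\Pi^*$. This applies in particular to exact maximizers of the Bayes risk.*

REMARK 1. On a connected Lipschitz domain with nonempty boundary, $\psi$ vanishes on the boundary. The Jeffreys prior is therefore never second-order least favorable there, whatever the horizon $m$. On a compact $M$ it is second-order least favorable if and only if $U$ is constant.

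REMARK 2. For exponential families, $\gamma=0$ and $S=(|T|^2-|\tau|^2)/4$, where $\tau_k=T_{iik}$. Hence $U=|T|^2/6-|\tau|^2/4$. For the multinomial family, this reproduces the Jeffreys risk in [17]. For $p=1$, Theorem 1 agrees with Corollary 1 of [3] when the $L$'s there are read as joint cumulants.

REMARK 3. With $\varphi^2=e^{-F}$, the part of $Q$ not involving $T$ and $\gamma$ is $\int(S+|\nabla F|^2)e^{-F}dJ$, which is Perelman's functional [22]. One consequence is topological. Suppose that $M$ is compact and $\lambda(M)>0$. Then $-4\Delta+S$ is positive, so $p\geq2$ and $M$ carries a metric of positive scalar curvature. This follows from the Gauss–Bonnet theorem if $p=2$, and from positivity of the conformal Laplacian if $p\ge3$. A torus has no such metric [11]. Thus no regular model parametrized by a torus has minimax risk below the normal benchmark at second order.

2.1. *The one-parameter problem with examples.* When $p=1$, the scalar curvature vanishes and we may use Fisher arc length $s$.

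COROLLARY 1. *Let $\Theta$ be the interval $0\le s\le\ell$. Then (2.1) holds with $\lambda$ the smallest eigenvalue of*
$$4\psi''+\big(\tfrac1{12}T^2+\tfrac12\gamma^2+\lambda\big)\psi=0,\qquad\psi(0)=\psi(\ell)=0,$$
*and least favorable priors converge to $\psi^2ds$.*

2.1.1. *The location example.* Here $T$ and $\gamma$ are constant, so
$$\rho_{n,1}=\frac12\log\Big(1+\frac1n\Big)+\frac1{n^2}\Big(\frac{T^2}{24}+\frac{\gamma^2}4-\frac{2\pi^2}{\ell^2}\Big)+o(n^{-2}).$$
For the Cauchy family, $T=0$ and $\gamma^2=5/2$. In every location family the limiting prior is proportional to $\sin^2(\pi s/\ell)$, the density found in [4, 18] for estimating a bounded normal mean.

2.1.2. *The negative binomial example.* Consider $\mathcal NBin(k,1-u)$ with $u=e^\theta$. Aslan [3] found that $\alpha=1-1/\sqrt6$ gives the least constant risk in the $\alpha$-class, and left open whether it minimizes $\sup_Mr_g$.

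Put $u=\tanh^2(\sigma/2)$. Then $s=\sqrt k\,\sigma$ and $T^2=(1+u)^2/(ku)=4\coth^2\sigma/k$. Therefore
$$k\,r_g=\frac{4g_{\sigma\sigma}}g+\frac13+\frac1{3\sinh^2\sigma}.$$
(The prior-free terms printed in Section 2.1.3 of [3] are half of those implied by Corollary 1 of that paper. The stated value of $\alpha$ agrees with ours.)

The $\alpha$-class consists of $g=\sinh^a\sigma$ with $a=\alpha-\frac12$. It has constant risk when $\alpha=1\pm1/\sqrt6$, and the constant is $kr_g=\frac13+4a^2>\frac13$. On the other hand, $g=\tanh^{1/2}(\sigma/2)$, which is the prior $du/(1-u)$, gives
$$k\,r_g=\frac13-\frac{2\cosh\sigma-4/3}{\sinh^2\sigma}<\frac13 .$$
So Aslan's candidate is not minimax. Since $U\to-1/(3k)$ as $s\to\infty$, long distant intervals have $\lambda$ arbitrarily close to $-1/(3k)$. By Theorem 2, no sequence of predictive densities improves on the bound $1/(3k)$. Hence $du/(1-u)$ is minimax in her sense.

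**3. Minimaxity over compact sets.** One-step rules $q_j$, $j\ge n$, can be applied in succession to give an $m$-step rule. The Bayes predictive density of a fixed prior has this form. By the chain rule for $D$,
$$e_{n,m}=\sum_{j=n}^{n+m-1}w_j\,e_{j,1},\qquad w_j=\frac{n(n+m)}{m\,j(j+1)},\qquad\sum_jw_j=1.\tag{3.1}$$
Upper bounds, and lower bounds from a fixed prior, therefore need only be proved for $m=1$.

Call a quantity *negligible* if it is $O(n^{-A})$ for every $A$, uniformly over the parameter values under discussion.

The lower bound uses the following fact [5, 21]. Let $\nu$ be a probability measure on a Euclidean ball, with density $e^{-\Phi}$ and $\nabla^2\Phi\ge\kappa I$, $\kappa>0$. If $v\in H^1$ and $\int v^2d\nu=1$, then the quadratic Wasserstein distance satisfies
$$W_2^2(v^2\nu,\nu)\le\frac2\kappa D(v^2\nu\|\nu)\le\frac4{\kappa^2}\int|\nabla v|^2d\nu.\tag{3.2}$$
These are the transportation and logarithmic Sobolev inequalities. The use of the latter in statistical information bounds goes back to Efroimovich [8].

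LEMMA 1. *Let $\varphi\in H^1$ have compact support, and let $\Pi=\varphi^2dJ$ be a probability measure. Then*
$$\liminf_n\ \inf_q\int e_{n,m}(\theta,q)\,d\Pi\ge-Q(\varphi).$$

PROOF. We may take $m=1$ and $q=f_\Pi$. Let $K$ be a compact neighborhood of $\operatorname{supp}\varphi$, and let $\Pi_0=1_K\,dJ$. Write $\mathbf E$ for expectation when $\theta\sim\Pi$ and $X$ is sampled from $f_\theta$. Aitchison's identity gives
$$\int R_{n,1}(\theta,f_\Pi)\,d\Pi=\int R_{n,1}(\theta,f_{\Pi_0})\,d\Pi-\mathbf E\,D_X,\qquad D_x=D\big(f_\Pi(\cdot|x)\,\|\,f_{\Pi_0}(\cdot|x)\big).$$
By Theorem 1, $e_{n,1}(\theta,f_{\Pi_0})\to-U(\theta)$ uniformly on $\operatorname{supp}\varphi$. It remains to prove that
$$\mathbf E\,D_X\le\frac{2+o(1)}{n^2}\int|\nabla\varphi|^2dJ+O(n^{-3}).\tag{3.3}$$

*Step 1: localization.* Put $s=n^{-1/4}$ and $\kappa=n(1-n^{-1/8})$. Choose a finite $s/8$-net in $\operatorname{supp}\varphi$. For a net point $a$, let $B_a$ be the geodesic ball of radius $s$ about $a$. We identify it with a Euclidean ball through normal coordinates at $a$. For large $n$ it lies in $K$. Call $a$ *suitable* for the sample $x$ if:

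- (i) $\Pi_0\{t:d(t,a)\ge s/4\mid x\}\le n^{-3}$;
- (ii) on $B_a$, minus the logarithm of the Lebesgue density of $\Pi_0(\cdot|x)$ has Hessian at least $\kappa I$.

Let $B=B(x)$ be the ball of the first suitable point. Let $B=\varnothing$ if there is none.

Fix $\theta\in\operatorname{supp}\varphi$ and a net point $a$ within distance $s/8$ of it. On the event of Lemma 3 in the Appendix, $\Pi_0(\cdot|X)$ has negligible mass at distance $s/8$ or more from $\theta$. Thus (i) holds for $a$.

In the coordinates at $a$, the Fisher information at $\theta$ is $I+O(s)$. With $\delta=1/200$, Taylor's formula and the same lemma give, throughout $B_a$,
$$-\sum_i\partial_t^2\log f_t(X_i)=nI+O(n^{1/2+\delta}+n^{1+\delta}s).$$
The density of $dJ$ contributes $O(1)$ to the Hessian, so (ii) holds as well.

On the same event, any suitable point lies within $s/4+s/8$ of $\theta$, because the two corresponding balls each carry more than half of the posterior mass. Hence $\theta\in B(X)$ outside an event of negligible probability. Equivalently,
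$$\mathbf E\,\Pi\big(B(X)^c\mid X\big)\ \text{ is negligible.}\tag{3.4}$$

*Step 2: transport.* By joint convexity of $D$, for every coupling $\Gamma$ of the two posteriors,
$$D_x\le\int D(f_t\|f_{t'})\,d\Gamma(t,t').\tag{3.5}$$
The integrand is bounded by a constant $C$ on $K\times K$. It is smooth and vanishes to second order on the diagonal, where its Hessian is the Fisher information. On $B\times B$ it is therefore at most $(\frac12+o(1))|t-t'|^2$.

Suppose that $\Pi(B|x)>0$. Let $\nu'$ and $\nu$ be the posteriors under $\Pi$ and $\Pi_0$, each conditioned on $B$. Then $\nu'=v^2\nu$ with $v$ proportional to $\varphi$. The Euclidean and Fisher metrics agree on $B$ up to a factor $1+o(1)$. So (ii) and (3.2) give
$$W_2^2(\nu',\nu)\le\frac{4+o(1)}{n^2}\;\frac{\int_B|\nabla\varphi|^2f_t^{\otimes n}(x)\,dJ(t)}{\int_B\varphi^2f_t^{\otimes n}(x)\,dJ(t)}.$$

Construct $\Gamma$ by using the optimal coupling of $\nu'$ and $\nu$ with probability $\min\{\Pi(B|x),\Pi_0(B|x)\}$, and coupling the remaining mass arbitrarily. Let $\bar f(x)=\int\varphi^2f_t^{\otimes n}(x)\,dJ(t)$ be the marginal density under $\Pi$. The denominator in the last display equals $\bar f(x)\Pi(B|x)$. Thus (3.5) and (i) yield
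$$\bar f(x)D_x\le\frac{2+o(1)}{n^2}\int|\nabla\varphi|^2f_t^{\otimes n}(x)\,dJ(t)+C\bar f(x)\{\Pi(B^c|x)+n^{-3}\}.$$
The $o(1)$ does not depend on $x$. The inequality also holds when $\Pi(B|x)=0$, since $D_x\le C$. Integrating over $x$ and using (3.4) proves (3.3). $\square$

For a continuous function $r$, define $Q_r$ and $\lambda_r$ by replacing $U$ with $U+r$. Let $\Theta_\varepsilon$ be the open $\varepsilon$-neighborhood of $\Theta$.

LEMMA 2. *Let $\Theta$ be compact, $r$ smooth and $\mu<\lambda_r(\Theta)$. On some neighborhood of $\Theta$ there is a smooth $g>0$ with $(\mathcal L+r)g\ge\mu g$.*

PROOF. We first show that $\lambda_r(\Theta_\varepsilon)>\mu$ for small $\varepsilon$. Otherwise there are normalized $\varphi_\varepsilon$, supported in $\Theta_\varepsilon$, with $Q_r(\varphi_\varepsilon)\le\mu+\varepsilon$. They are bounded in $H^1$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$. The limit is normalized, is supported in $\Theta$ and has $Q_r\le\mu$. This contradicts $\mu<\lambda_r(\Theta)$.

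Fix such an $\varepsilon$, with $\Theta_\varepsilon$ relatively compact. The form $Q_r(\varphi)-\mu\int\varphi^2dJ$ is coercive on $H_0^1(\Theta_\varepsilon)$. Hence $(\mathcal L+r-\mu)g=1$ has a solution in that space, and the solution is smooth in the interior. Testing against its negative part shows that $g\ge0$. At a zero of $g$ we would have both $\Delta g\ge0$ and $-4\Delta g=1$. Therefore $g>0$. $\square$

PROOF OF THEOREM 2. We prove that, for every continuous $r$,
$$\inf_q\sup_{\theta\in\Theta}\{e_{n,m}(\theta,q)-r(\theta)\}\longrightarrow-\lambda_r(\Theta).\tag{3.6}$$
By uniform approximation, we may assume that $r$ is smooth. The supremum is at least the average under any prior $\varphi^2dJ$ supported in $\Theta$. Lemma 1 therefore gives the lower bound.

For the upper bound, restrict the function $g$ of Lemma 2 to a small compact neighborhood of $\Theta$. By Theorem 1, its Bayes predictive density satisfies $e_{n,m}-r\le-\mu+o(1)$ uniformly on $\Theta$. This proves (3.6). Taking $r=0$ gives (a) and (b).

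The compactness argument in Lemma 2 gives a minimizer $\psi$. Lemma 1 and (a) show that $\Pi^*$ is second-order least favorable. The integral in (c) is the average risk of $q_n$ under $\Pi^*$ minus the Bayes risk. It is at most the maximum risk of $q_n$ minus the Bayes risk, which proves (c).

For (d), let $w$ be smooth and $t$ real. Apply (3.6) with $r=tw$, and integrate the resulting risk bound against $\Pi_n$. This gives
$$\liminf_n\ t\int w\,d\Pi_n\ \ge\ \lambda_{tw}(\Theta)-\lambda(\Theta)\ \ge\ t\int w\psi_t^2\,dJ,$$
where $\psi_t$ is a normalized minimizer of $Q_{tw}$. As $t\to0$, compactness and uniqueness imply that $\psi_t^2\to\psi^2$ in $L^1$. Divide by $t$ and let $t\to0$ from each side. We obtain $\int w\,d\Pi_n\to\int w\,d\Pi^*$.

Exact maximizers of the Bayes risk have Bayes risk between that of $\Pi^*$ and $\rho_{n,m}$. They are thus second-order least favorable. $\square$

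**4. Unbounded parameter sets and admissibility.** We shall use the Allegretto–Piepenbrink theorem [1]. If $\Omega\subseteq M$ is open, connected and noncompact, $r$ is smooth and $\mu\le\lambda_r(\Omega)$, then $(\mathcal L+r)g=\mu g$ has a smooth positive solution on $\Omega$.

For a noncompact closed set $\Theta$, consider the following conditions.

(B1) For some $r_0>0$, normal coordinates of radius $r_0$ exist at every $\theta\in\Theta$. In these coordinates, for every multi-index $a\ne0$ and every $k\geq 1$,
$$\sup_{\theta\in\Theta}\ \sup_{|s|<r_0}\mathbf E_s\sup_{|t|<r_0}|\partial_t^a\log f_t(X_1)|^k<\infty .$$

(B2) Some sequence of estimators is consistent in the distance $d$, uniformly on $\Theta$.

(B3) $\rho_{n_0,1}(\Theta)<\infty$ for some $n_0$.

THEOREM 3 (Unbounded sets). *Assume (B1)–(B3), and put $\lambda^+(\Theta)=\lim_{\varepsilon\downarrow0}\lambda(\Theta_\varepsilon)$. Every limit point of $\inf_q\sup_\Theta e_{n,m}$ lies between $-\lambda(\Theta)$ and $-\lambda^+(\Theta)$. Thus (2.1) holds whenever these two numbers are finite and equal. In particular, it holds for $\Theta=M$.*

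PROOF. The lower bound follows from Lemma 1 and does not use (B1)–(B3). For the upper bound, we may take $m=1$ by (3.1).

By (B1), the coefficients of the metric have uniformly bounded derivatives in the stated charts. After decreasing $r_0$, the metric is uniformly elliptic there, $U$ has uniformly bounded derivatives, and $D(f_\theta\|f_t)\ge|t|^2/4$.

Fix $\mu<\lambda^+(\Theta)$, and choose $\varepsilon<r_0/8$ with $\lambda(\Theta_{8\varepsilon})\ge\mu$. Solve $\mathcal Lg=\mu g$ with $g>0$ on each component of $\Theta_{8\varepsilon}$. By Harnack's inequality and interior elliptic estimates, $\log\{g/g(\theta)\}$ and each of its derivatives are bounded on $B(\theta,4\varepsilon)$, uniformly in $\theta\in\Theta$.

Let $f^\theta$ be the Bayes predictive density for the restriction of $g^2dJ$ to $B(\theta,4\varepsilon)$. The proof of Theorem 1, with $K$ the closure of this ball, uses only the bounds just listed. Hence
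$$e_{n,1}(\theta,f^\theta)=-\mu+O(n^{-1/4})\quad\text{uniformly on }\Theta.\tag{4.1}$$
We now remove the dependence of this rule on $\theta$.

By (B2), a block of fixed size gives a $\Theta$-valued estimate within $\varepsilon/3$ of $\theta$ with probability at least $3/4$. Split the sample into such blocks. Let $\tilde\theta$ be the first block estimate that is within $2\varepsilon/3$ of more than half of all the block estimates, with an arbitrary value in $\Theta$ if there is none. Hoeffding's inequality gives $\mathbf P_\theta\{d(\tilde\theta,\theta)>\varepsilon\}\le e^{-cn}$.

Let $q_1$ be the Bayes predictive density for the restriction of $g^2dJ$ to $B(\tilde\theta,2\varepsilon)$. Let $q_2$ be the average of a rule of bounded risk, supplied by (B3), over three disjoint blocks of size $n_0$. Put
$$q=(1-n^{-3})q_1+n^{-3}q_2 .$$

Let $G$ be the intersection of $\{d(\tilde\theta,\theta)\le\varepsilon\}$ with the event of Lemma 3. On $G$,
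$$B(\theta,\varepsilon)\subseteq B(\tilde\theta,2\varepsilon)\subseteq B(\theta,4\varepsilon).$$
Consequently $f^\theta=(1-\eta)q_1+\eta q'$, where $\eta\le\exp(-cn^{4\delta})$. Both $q_1$ and $q'$ are mixtures of densities $f_t$ with $t\in B(\theta,4\varepsilon)$.

Let $\Lambda(y)$ be the oscillation of $\log f_t(y)$ over this ball. All its moments under $f_\theta$ are uniformly bounded, and
$$\log(f^\theta/q_1)\le\log(1+\eta e^{\Lambda}).$$
Splitting at $\Lambda=cn^{4\delta}/2$ shows that the right side has negligible expectation. On $G$, therefore,
$$D(f_\theta\|q)\le D(f_\theta\|f^\theta)+O(n^{-3}).$$

On $G^c$, the loss of $q$ is at most $\log(3n^3)$ plus the smallest of the three block losses. These losses are independent and have bounded means. Their minimum thus has tail $O(t^{-3})$ and a bounded second moment. Since $\mathbf P_\theta(G^c)$ is negligible, so is the contribution of $G^c$ to the risk.

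We conclude that $R_{n,1}(\theta,q)\le R_{n,1}(\theta,f^\theta)+O(n^{-3})$, and (4.1) finishes the proof. $\square$

Without any uniformity at infinity, we can still describe the second-order problem in its local form. Call a continuous function $r$ on $M$ *attainable* if there are predictive densities $q_n$ such that
$$\limsup_n\sup_{\theta\in K}\{e_{n,m}(\theta,q_n)-r(\theta)\}\le0\quad\text{for every compact }K.$$
Call an attainable $r$ *admissible* if no other attainable function lies below it everywhere.

THEOREM 4 (Admissibility). (a) *A continuous $r$ is attainable if and only if $Q_r(\varphi)\ge0$ for all $\varphi\in C_c^\infty(M)$.*

(b) *A smooth $r$ is attainable if and only if $r\ge r_g$ for some smooth $g>0$. Consequently $\inf_g\sup_Mr_g=-\lambda(M)$, and this infimum is achieved when it is finite.*

(c) *The function $r_g$ is admissible if and only if the diffusion on $M$ with generator $\Delta_g=\Delta+2\nabla\log g\cdot\nabla$ is recurrent.*

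The link with recurrence originates with Brown [6]. Comparisons within the class of smooth priors appear in [3, 13, 15, 23]. Here the competitors are arbitrary predictive densities.

PROOF. By (3.6), attainability implies $\lambda_r(K)\ge0$ for every compact $K$. The converse follows from (3.6) by a diagonal choice along a compact exhaustion of $M$. This proves (a).

Integration by parts gives, for $v\in C_c^\infty(M)$,
$$Q_r(gv)=\int\{4|\nabla v|^2+(r-r_g)v^2\}\,g^2dJ.\tag{4.2}$$
Thus $r\ge r_g$ implies attainability. Conversely, let $r$ be smooth and attainable. There is a positive $g$ with $(\mathcal L+r)g\ge0$: use the Allegretto–Piepenbrink theorem if $M$ is noncompact, and the ground state otherwise. This inequality says that $r\ge r_g$. Taking $r$ constant completes (b).

For (c) we use the standard dichotomy for weighted manifolds [10]. If the diffusion is recurrent, there are $v_j\in C_c^\infty(M)$ that tend to $1$ locally uniformly and satisfy $\int|\nabla v_j|^2g^2dJ\to0$. By (a), (4.2) and Fatou's lemma, an attainable $r\le r_g$ must equal $r_g$.

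If the diffusion is transient, take the Green potential of a nonzero nonnegative test function. It is a smooth $v>0$ with $\Delta_gv\le0$ and $\Delta_gv\not\equiv0$. Then $r_{gv}=r_g+4\Delta_gv/v$ is attainable and improves on $r_g$. $\square$

4.1. *Homogeneous models.* If a group acts transitively on the model, $U$ is constant. Then $\lambda(M)=U+4\lambda_0$, where $\lambda_0$ is the bottom of the spectrum of $-\Delta$. The Jeffreys prior minimizes $\sup_Mr_g$ exactly when $\lambda_0=0$.

For location families, $\lambda_0=0$, and Theorem 4 extends Aslan's dichotomy between $p\le2$ and $p\ge3$ to all competitors. For an unknown $k\times k$ normal covariance matrix, $\lambda_0=k(k^2-1)/24$. Although the Jeffreys prior is best in the $\alpha$-class [3], its one-step risk exceeds the minimax risk by $k(k^2-1)/(12n^2)+o(n^{-2})$.

4.2. *Location, scale and shape.* Consider Student's family with unrestricted location and scale, and with degrees of freedom in a compact interval $[\nu_1,\nu_2]\subset(0,\infty)$, where $\nu_1<\nu_2$. The location–scale group is not transitive here.

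Condition (B1) follows from invariance and compactness of the interval. Minimum Kolmogorov distance estimation gives (B2). The Cauchy density with center $X_1$ and scale $|X_1-X_2|$ gives (B3).

An affine contraction of the shape coordinate maps $\Theta_\varepsilon$ into $\Theta$ and commutes with the group. It therefore changes the metric and $U$ by $O(\varepsilon)$, uniformly. Hence $\lambda^+(\Theta)=\lambda(\Theta)$, and (2.1) holds over this unbounded parameter set.

Condition (B1) fails when the parameter set approaches a degenerate distribution at finite Fisher distance, as at the edge of the binomial or negative binomial family. For such sets our results give the lower bound and the local statement of Theorem 4, but no uniform upper bound.

## APPENDIX: ASYMPTOTICS OF RISK

ASSUMPTIONS. (A1) The densities $f_\theta(x)$ are positive, jointly measurable and infinitely differentiable in $\theta$. Distinct parameters give distinct distributions, and the Fisher information is positive definite.

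(A2) For every compact $K\subseteq M$, every compact subset $K'$ of a chart, every multi-index $a\ne0$ and every $k\ge1$,
$$\sup_{\theta\in K}\mathbf E_\theta\sup_{t\in K'}|\partial_t^a\log f_t(X_1)|^k<\infty .$$

These conditions hold, for example, for minimal exponential families on the interior of the natural parameter space, for their embedded curved subfamilies, and for Student's family.

If $F$ is a product of log-likelihood derivatives and log-likelihood ratios, (A2) makes $\int|\partial(Ff_\theta)|$ locally bounded. Fubini's theorem then justifies repeated differentiation under the integral sign. In particular, $D(f_\theta\|f_t)$ is smooth. By (A1), it is at least $c\,d(\theta,t)^2$ on compact sets.

Let $\delta=1/200$. In a given chart, define the arrays
$$L^{(j)}=\mathbf E_\theta\,\partial^j\log f_\theta(X_1),\qquad Z^{(j)}=n^{-1/2}\sum_{i=1}^n\{\partial^j\log f_\theta(X_i)-L^{(j)}\}.$$

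LEMMA 3. *Let $K$ be compact. There are $r_0,c>0$ with the following property. For $\theta\in K$, use normal coordinates at any given point within $r_0/2$ of $\theta$. Outside an event of negligible probability:*

(i) *$|Z^{(j)}|\le n^\delta$ for $1\le j\le6$;*

(ii) *$\sum_i\sup_{|t|\le r_0}|\partial^j\log f_t(X_i)|\le n^{1+\delta}$ for $1\le j\le7$;*

(iii) *$\sum_i\log\{f_t(X_i)/f_\theta(X_i)\}\le-cn\,d(t,\theta)^2$ for all $t\in K$ with $d(t,\theta)\ge n^{2\delta-1/2}$.*

*On this event, consider a prior on $K$ whose density is bounded above, and bounded away from zero near $\theta$. Its posterior mass on $\{t:d(t,\theta)\ge n^{2\delta-1/2}\}$ is at most $\exp(-c'n^{4\delta})$ for large $n$.*

PROOF. Normal charts depend smoothly on their center and frame, so the bounds in (A2) are uniform over these charts. Rosenthal's and Markov's inequalities give (i) and (ii).

For (iii), consider the log-likelihood ratio as a process in $t$, centered at its mean and divided by $\sqrt n$. Its derivatives have bounded moments at each $t$, by Rosenthal's inequality. Sobolev's inequality, applied in finitely many charts covering a connected compact neighborhood of $K$, shows that its Lipschitz constant on $K$ has bounded moments of all orders. This constant is therefore at most $n^\delta$ outside an event of negligible probability. The log-likelihood ratio is then at most
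$$-nD(f_\theta\|f_t)+n^{1/2+\delta}d(t,\theta),$$
which gives (iii).

Finally, (i) and (ii) bound the likelihood ratio below by a constant on the ball of radius $n^{-1/2-\delta}$ about $\theta$. This ball has prior mass at least $cn^{-p}$. Together with (iii), this proves the last assertion. $\square$

PROOF OF THEOREM 1. By (3.1), it suffices to treat $m=1$. Let $K$ be the support of $g$. As in [3, 23], we write $R_{n,1}=D_{n+1}-D_n$, where
$$D_n=-\mathbf E_\theta\log\Lambda_n,\qquad\Lambda_n=\int\prod_{i=1}^n\frac{f_t(X_i)}{f_\theta(X_i)}\,d\Pi(t).$$
Since we take a difference, $D_n$ must be expanded with error $o(n^{-2})$. Only the first two coefficients will need to be evaluated.

*Step 1: the expansion.* Use normal coordinates at $\theta$, in which $dJ=j(t)\,dt$ and
$$\log j(t)=-\tfrac16\operatorname{Ric}(t,t)+O(|t|^3).$$
Put $b(t)=\log\{g^2(t)j(t)/g^2(\theta)\}$, $Z=Z^{(1)}$ and $t=u/\sqrt n$. On the event of Lemma 3, for $|u|\le n^{2\delta}$,
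$$\sum_i\log\frac{f_t(X_i)}{f_\theta(X_i)}+b(t)=Z\cdot u-\frac{|u|^2}2+\sum_{k=1}^4n^{-k/2}A_k(u)+O(n^{-5/2+15\delta}),$$
where
$$A_k(u)=\frac{Z^{(k+1)}[u]}{(k+1)!}+\frac{L^{(k+2)}[u]}{(k+2)!}+\frac{b^{(k)}(0)[u]}{k!}.$$
Brackets denote contraction with $u$ in every index. On this region $|A_k|\le Cn^{6k\delta}$. The complementary region contributes a negligible fraction of $\Lambda_n$, by Lemma 3.

Expand the exponential through order $n^{-2}$, with relative error $O(n^{-5/2+30\delta})$. Since $|Z|\le n^\delta$, the resulting Gaussian integrals extend to $\mathbb R^p$ with negligible error. Taking logarithms gives
$$\log\Lambda_n=\frac p2\log\frac{2\pi}n+\log g^2(\theta)+\frac{|Z|^2}2+\sum_{k=1}^4n^{-k/2}P_k+O(n^{-9/4}).$$
The $P_k$ are polynomials in the $Z^{(j)}$, with bounded coefficients that do not depend on $n$. Write $u=Z+W$, where $W$ is standard normal and independent of the data. Then
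$$P_1=\mathbf E_WA_1,\qquad P_2=\mathbf E_WA_2+\tfrac12\operatorname{Var}_WA_1 .$$

The exceptional event makes a negligible contribution to all expectations. Indeed, the $P_k$ have bounded second moments, and
$$|\log\Lambda_n|\le|\log\Pi(M)|+\sum_i\sup_{t\in K}\Big|\log\frac{f_t(X_i)}{f_\theta(X_i)}\Big|,$$
which has $L^2$ norm $O(n)$.

By the moment–cumulant formula, the expectation of a monomial in the $Z^{(j)}$ is a polynomial in $n^{-1/2}$. Its constant term is the corresponding Gaussian moment. Also $\mathbf E_\theta|Z|^2=p$, and $P_1$ contains only linear and cubic monomials. It follows that
$$D_n=\frac p2\log\frac n{2\pi e}-\log g^2(\theta)-\frac{c_2}n-\frac{c_3}{n^{3/2}}-\frac{c_4}{n^2}+O(n^{-9/4}),$$
with bounded coefficients depending on $\theta$ but not on $n$. Here
$$c_2=\sqrt n\,\mathbf E_\theta P_1+\mathbf E^*P_2,$$
where $\mathbf E^*$ replaces the $Z^{(j)}$ by centered Gaussian arrays with the same covariances. Taking the difference gives $e_{n,1}=2c_2+O(n^{-1/4})$.

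*Step 2: identities in normal coordinates.* Write $L_{ijk}=\mathbf E_\theta l_{ijk}$, $L_{ij,k}=\mathbf E_\theta[l_{ij}l_k]$, and so on. The Fisher information is
$$I_{ij}(t)=\mathbf E_t[l_il_j]=-\mathbf E_tl_{ij}=\delta_{ij}-\tfrac13R_{ikjl}t^kt^l+O(|t|^3).$$
Its first derivatives vanish at the origin. Hence $L_{ik,j}+L_{jk,i}=-T_{ijk}$ and $L_{ijk}=-L_{ij,k}$. Solving these equations gives
$$L_{ij,k}=-\tfrac12T_{ijk},\qquad L_{ijk}=\tfrac12T_{ijk},\qquad l_{ij}=-\delta_{ij}-\tfrac12T_{ijk}l_k+H_{ij}.\tag{A.1}$$

Put $\zeta=\mathbf E_\theta[H_{ij}l_il_j]$. At the origin, $\partial_i\partial_jI_{ij}=S/3$. Differentiating $-\mathbf E_tl_{ij}$ twice therefore gives
$$L_{iijj}+2L_{iij,j}=-\tfrac13S-\mathbf E_\theta[l_{ij}(l_{ij}+l_il_j)]=-\tfrac13S+\tfrac14|T|^2-\gamma^2-\zeta.\tag{A.2}$$

*Step 3: evaluation of $c_2$.* Let $\beta=\log g^2$, and write $Z_{ij}$, $Z_{ijk}$ for the entries of $Z^{(2)}$, $Z^{(3)}$. By (A.1),
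$$A_1=\tfrac12Z_{ij}u_iu_j+\tfrac1{12}T_{ijk}u_iu_ju_k+\beta_iu_i .$$
Only the cubic monomials of $P_1$ have nonzero expectation, so
$$\sqrt n\,\mathbf E_\theta P_1=\tfrac12\mathbf E_\theta[(l_{ij}+\delta_{ij})l_il_j]+\tfrac1{12}|T|^2=\tfrac12\zeta-\tfrac16|T|^2.\tag{A.3}$$

Under $\mathbf E^*\mathbf E_W$, the vector $u$ is $N(0,2I)$ and $\operatorname{Cov}(Z_{ijk},u_l)=L_{ijk,l}$. Wick's formula yields
$$\mathbf E^*\mathbf E_WA_2=L_{iij,j}+\tfrac12L_{iijj}+\Delta\beta-\tfrac13S.\tag{A.4}$$

Finally, under $\mathbf E^*$ we have $Z_{ij}=-\frac12T_{ijk}Z_k+\eta_{ij}$, where $\eta$ is centered and independent of $Z$, and $\mathbf E^*\eta_{ij}\eta_{ij}=\gamma^2$. Substituting $u=Z+W$ gives
$$\begin{aligned}A_1-\mathbf E_WA_1={}&\big\{\beta_k+\eta_{kj}Z_j-\tfrac14T_{ijk}(Z_iZ_j-\delta_{ij})\big\}W_k\\&+\tfrac12\eta_{ij}(W_iW_j-\delta_{ij})+\tfrac1{12}T_{ijk}(W_iW_jW_k-3\delta_{ij}W_k).\end{aligned}$$
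The three terms are Hermite polynomials in $W$ of different degrees, and so are orthogonal. Their mean squares are $|\nabla\beta|^2+\gamma^2+\frac18|T|^2$, $\frac12\gamma^2$ and $\frac1{24}|T|^2$. Hence
$$\tfrac12\mathbf E^*\operatorname{Var}_WA_1=\tfrac12|\nabla\beta|^2+\tfrac34\gamma^2+\tfrac1{12}|T|^2.\tag{A.5}$$

Add (A.3)–(A.5) and use (A.2). The terms in $\zeta$ cancel, leaving
$$c_2=\Delta\beta+\tfrac12|\nabla\beta|^2-\tfrac12S+\tfrac1{24}|T|^2+\tfrac14\gamma^2=\frac{2\Delta g}g-\frac U2 .$$
Thus $2c_2=-\mathcal Lg/g$. $\square$
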